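# Beyond discrete norms: sharp criteria for the freeness of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discrete subgroups of normed spaces are free. We determine how far the triangle inequality and homogeneity can each be weakened in this theorem. A subgroup of a real vector space is free if, for every $m$, it meets the $m$-fold sum of some absorbing set only in $0$. For a single $m$ and a finitely open set, the smallest counterexample has cardinality exactly $\aleph_{\lfloor\log_2m\rfloor+1}$. For subadditive length functions, the inequality $\ell(2a)\ge \ell(a)+\psi(\ell(a))$ forces freeness exactly when $\psi$ is unbounded, and $\ell(na)\ge n/h(n)$ forces freeness exactly when $h(n)=n^{o(1)}$. The positive results come from a version of Pontryagin's criterion that holds in every cardinality.

## 1. Introduction

All groups are abelian, "free" means free abelian, and $\mathbb N=\{1,2,\dots\}$. We work in ZFC. A *length function* on a group $A$ is a map $\ell:A\to[0,\infty)$ with
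$$\ell(0)=0,\qquad \ell(-a)=\ell(a),\qquad \ell(a+b)\le\ell(a)+\ell(b).$$
It is a *discrete norm* if also $\ell(na)=|n|\ell(a)$ for $n\in\mathbb Z$ and $\inf_{a\ne0}\ell(a)>0$.

### Previous results

Lawrence [7] and Zorzitto [13] proved that countable groups with a discrete norm are free; see also Ancel, Dobrowolski and Grabowski [1]. Kania and Kostana [6] proved that every discrete subgroup of a normed space is free. An equivalent statement had been proved in 1985.

**Theorem (Steprāns [12]).** *A group is free if and only if it has a discrete norm.*

De Bernardi, Russo and Somaglia [2] gave another proof, and Lytchak [9] gives a recent application. Steprāns' theorem is the strongest earlier result of this kind known to me. Applied to a continuous seminorm, it also covers discrete subgroups of locally convex spaces.

### New results

For a finite set $F\subseteq A$, let $e_A(F)\in\mathbb N\cup\{\infty\}$ be the supremum of the orders of the torsion elements of $A/\langle F\rangle$.

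**Definition.** Let $m\in\mathbb N$. A *strong $m$-bound* on $A$ is a function $c$ from the nonempty finite subsets of $A$ to $\mathbb N$ such that
$$e_A(F_1\cup\dots\cup F_m)\le\max_{i\le m}c(F_i)\qquad\text{for all }F_1,\dots,F_m.$$
A *weak $m$-bound* is defined in the same way using only singletons. Thus it is a function $c:A\to\mathbb N$ with $e_A(\{a_1,\dots,a_m\})\le\max_i c(a_i)$.

**Theorem A (uniform Pontryagin criterion).** *Let $A$ be a torsion-free group.*

1. *$A$ is free if and only if it has a weak $m$-bound for every $m$.*
2. *If $|A|\le\aleph_k$, where $k\ge0$ is an integer, then $A$ is free if and only if it has a strong $2^k$-bound.*
3. *The number $2^k$ is optimal: for every $k\ge1$, some non-free torsion-free group of cardinality $\aleph_k$ has a strong $(2^k-1)$-bound.*

The case $k=0$ of (2) is Pontryagin's classical criterion.

Let $X$ be a real vector space. For $U\subseteq X$, write $U^{[m]}=U+\dots+U$, with $m$ summands. The set $U$ is *absorbing* if, for each $x\in X$, we have $tx\in U$ whenever $|t|$ is small enough. It is *finitely open* if its intersection with each finite-dimensional subspace is open in that subspace.

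**Theorem B (weakening the triangle inequality).**

1. *Let $A$ be a subgroup of a real vector space. Suppose that for every $m$ there is an absorbing set $U$ with $A\cap U^{[m]}=\{0\}$. Then $A$ is free. In particular, every discrete subgroup of every real or complex topological vector space is free.*
2. *Fix $m\in\mathbb N$, and consider the subgroups $A$ of real vector spaces such that $A\cap U^{[m]}=\{0\}$ for some finitely open $U\ni0$. The least cardinality of a non-free such group is exactly*
$$\aleph_{\lfloor\log_2m\rfloor+1}.$$

Part (1) includes spaces such as $L_p[0,1]$, $0\le p<1$, which have no nonzero continuous seminorm. Part (2) shows that no single value of $m$ suffices in (1).

**Theorem C (weakening homogeneity).**

1. *Let $\psi:[0,\infty)\to(0,\infty)$ be nondecreasing. The groups that have a length function satisfying*
$$\ell(2a)\ge\ell(a)+\psi(\ell(a))\qquad(a\ne0)\tag{1}$$
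*are all free if and only if $\psi$ is unbounded.*
2. *Let $h:\mathbb N\to[1,\infty)$ be nondecreasing. The groups that have a length function satisfying*
$$\ell(na)\ge n/h(n)\qquad(a\ne0,\ n\in\mathbb N)\tag{2}$$
*are all free if and only if $\log h(n)/\log n\to0$.*

Steprāns' theorem follows from the case $\psi(t)=\max(t,\delta)$, and also from the case of constant $h$. Under (1) or (2), the stable seminorm $\lim_n\ell(na)/n$ may vanish identically. This happens on $\mathbb Z$ for $\sqrt{|a|}$ and $|a|/\log(e+|a|)$, respectively. So stabilising $\ell$ does not reduce Theorem C to the known result.

### Sources of the methods

The scheme of Section 2, which is to close off small subgroups and transfer the hypothesis to the quotients, comes from the proofs for norms [12, 6, 2]. The product of ladder systems in Section 4 is modelled on constructions of Shelah [10; 11, §5]. Non-free groups of cardinality $\aleph_k$ with all smaller subgroups free are classical, see [3]; what is new is the exact threshold $2^k$. Section 6 uses increasing unions of lattices, as in Pontryagin's finite-rank examples, together with a counting argument of Minkowski–Hlawka type.

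## 2. Bounds imply freeness

We use two standard facts; see [5, Theorem 19.1] and [4, Chapter IV].

* **Pontryagin's criterion.** A countable torsion-free group is free if all its finite-rank subgroups are free.
* If $A$ is the union of a continuous increasing chain $(A_\alpha)$, and $A_0$ and all $A_{\alpha+1}/A_\alpha$ are free, then $A$ is free.

In particular, a countable torsion-free group $A$ is free if $e_A(F)<\infty$ for every nonempty finite $F$. Indeed, let $F$ be a maximal independent subset of a nonzero finite-rank subgroup $H$. Multiplication by $e_A(F)!$ embeds $H$ in the free group $\langle F\rangle$.

Bounds restrict to subgroups, since $e_B(F)\le e_A(F)$ for $F\subseteq B\le A$. By repeating sets, an $m$-bound is also an $m'$-bound for $m'\le m$.

**Lemma 1 (halving).** *Let $A$ be torsion-free with a weak (respectively, strong) $2m$-bound $c$. There are countable sets $S(v)\subseteq A$, for $v\in A$, with the following property. If $B\le A$ and $S(v)\subseteq B$ for all $v\in B$, then $A/B$ is torsion-free and has a weak (respectively, strong) $m$-bound.*

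*Proof.* A *pattern* consists of numbers $q,N,d_1,\dots,d_m\in\mathbb N$ and integers $n_{ij}$, for $i\le m$ and $j\le d_i$. In the weak case we require all $d_i=1$. A *solution* of the pattern at $v$ is a family of elements $b,a_{ij}\in A$ such that
$$qb-\sum_{i,j}n_{ij}a_{ij}=v,\qquad c(\{a_{i1},\dots,a_{id_i}\})\le N\quad(i\le m).$$
For each pattern that has a solution at $v$, choose one. Let $S(v)$ consist of all entries of the chosen solutions, together with all $x\in A$ such that $nx=v$ for some $n\in\mathbb N$. There are countably many patterns and $A$ is torsion-free, so $S(v)$ is countable.

Let $B$ be as in the statement. Then $nx\in B$ implies $x\in B$, so $A/B$ is torsion-free. Fix a set-theoretic section $\sigma:A/B\to A$ and put $\bar c(E)=c(\sigma(E))$.

Take nonempty finite sets $E_1,\dots,E_m\subseteq A/B$, which are singletons in the weak case. Put $N=\max_i\bar c(E_i)$ and write $\sigma(E_i)=\{a_{i1},\dots,a_{id_i}\}$. Suppose that $b+B$ has finite order modulo $\langle\bigcup_iE_i\rangle$. Then
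$$v:=qb-\sum n_{ij}a_{ij}\in B$$
for some $q\in\mathbb N$ and integers $n_{ij}$. The corresponding pattern has a solution at $v$, so it has a solution $b',a'_{ij}$ inside $B$. Subtraction gives
$$q(b-b')=\sum n_{ij}(a_{ij}-a'_{ij}).$$
The elements $a_{ij},a'_{ij}$ form the union of $2m$ sets of $c$-value at most $N$. Hence $r(b-b')$ lies in the group they generate for some $1\le r\le N$. Reducing modulo $B$, we get $r(b+B)\in\langle\bigcup_iE_i\rangle$. Thus $\bar c$ is an $m$-bound. ∎

**Proof of the "if" parts of Theorem A(1) and (2).** Suppose that $A=\{g_\beta:\beta<\kappa\}$ has uncountable cardinality $\kappa$, and that countable sets $S(v)$ are given. For $\alpha<\kappa$, let $A_\alpha$ be the smallest subgroup that contains $\{g_\beta:\beta<\alpha\}$ and is closed under $S$. These subgroups form a continuous chain with union $A$, and
$$|A_\alpha|\le|\alpha|+\aleph_0<\kappa.$$
This holds whether $\kappa$ is regular or singular.

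For (1), use induction on $|A|$. The countable case is Pontryagin's criterion. In the uncountable case, let $S(v)$ be the union over $m$ of the sets that Lemma 1 assigns to a weak $2m$-bound. Then $A_0$ and each $A_{\alpha+1}/A_\alpha\le A/A_\alpha$ are torsion-free, have weak $m$-bounds for all $m$, and have cardinality less than $|A|$. They are free by induction, so $A$ is free.

For (2), use induction on $k$. The case $k=0$ is Pontryagin's criterion. For $k\ge1$, the induction hypothesis lets us assume that $|A|=\aleph_k$. Apply Lemma 1 to the strong $2^k$-bound. Then $A_0$ and each $A_{\alpha+1}/A_\alpha$ are torsion-free, have strong $2^{k-1}$-bounds, and have cardinality at most $\aleph_{k-1}$. They are free, and so is $A$. ∎

## 3. Subgroups of vector spaces

We obtain bounds from Dirichlet's pigeonhole argument.

**Lemma 2.** *Suppose that $b\in A$ has finite order $q$ modulo $\langle a_1,\dots,a_d\rangle$. Let $Q\in\mathbb N$ satisfy $Q^d<q$. Then there are a nonzero $b'\in A$ and integers $n_i$ with*
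$$qb'=\sum_in_ia_i,\qquad |n_i|<q/Q.$$

*Proof.* Write $qb=\sum r_ia_i$. Divide $[0,1)^d$ into $Q^d$ half-open cubes of side $1/Q$. Two of the points $(jr_i/q\bmod1)_{i\le d}$, for $0\le j\le Q^d$, lie in the same cube. So there are $1\le j\le Q^d$ and integers $s_i$ with $|jr_i/q-s_i|<1/Q$. Put $b'=jb-\sum s_ia_i$ and $n_i=jr_i-qs_i$. Since $j<q$, we have $b'\neq0$. ∎

**Lemma 3.** *Let $A$ be a subgroup of a real vector space, and suppose that $0\in U$ and $A\cap U^{[m]}=\{0\}$. If $U$ is absorbing, then $A$ has a weak $m$-bound. If $U$ is finitely open, then $A$ has a strong $m$-bound.*

*Proof.* In the first case, choose $Q(a)\in\mathbb N$ such that $ta\in U$ for $|t|<1/Q(a)$. Given $a_1,\dots,a_m$, put $Q=\max_iQ(a_i)$. An element of finite order $q>Q^m$ modulo $\langle a_1,\dots,a_m\rangle$ would give, by Lemma 2,
$$0\ne b'=\sum_i(n_i/q)a_i\in A\cap U^{[m]}.$$
So $c(a)=Q(a)^m$ is a weak $m$-bound.

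In the second case, choose an integer $N(F)\ge|F|$ such that $\sum_{a\in F}t_aa\in U$ whenever all $|t_a|<1/N(F)$. Given $F_1,\dots,F_m$, put $N=\max_iN(F_i)$. Together these sets have at most $mN$ elements. The same argument with $Q=N$ gives $e_A(\bigcup_iF_i)\le N^{mN}$. So $c(F)=N(F)^{mN(F)}$ is a strong $m$-bound. ∎

A free group embeds as the integer-valued elements in a space of finitely supported real functions. Apply Lemma 3 to $U=\{x:\|x\|_\infty<1/m\}$. It follows that free groups have strong, and hence weak, $m$-bounds for all $m$. This completes the proof of Theorem A(1) and (2).

**Proof of Theorem B(1).** The first assertion follows from Lemma 3 and Theorem A(1). If $A$ is discrete in a topological vector space, choose a neighbourhood $W$ of $0$ with $A\cap W=\{0\}$. For each $m$ there is a neighbourhood $U$ of $0$ with $U^{[m]}\subseteq W$, and $U$ is absorbing. ∎

**Remark.** Every locally compact subgroup of a Hausdorff real topological vector space is the topological direct sum of a finite-dimensional subspace and a discrete subgroup [8, Theorem 3.4]. By Theorem B(1), it is therefore isomorphic to $\mathbb R^n\times D$ with $D$ discrete and free.

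The second half of Lemma 3 has a converse with the same $m$.

**Proposition 4.** *If a torsion-free group $A$ has a strong $m$-bound, then $A\otimes\mathbb R$ contains a finitely open set $U\ni0$ with $A\cap U^{[m]}=\{0\}$.*

*Proof.* We may assume that $A\ne0$. Replacing the bound $c(F)$ by $\sum_{\emptyset\ne G\subseteq F}c(G)$, we may also assume that $c$ is strictly increasing under proper inclusion.

We begin with an observation. Let $G\subseteq A$ be finite, and suppose that $e_A(G')\le N$ for all nonempty $G'\subseteq G$. Let $E\subseteq G$ be a basis of the real span of $G$. Then:

* **(α)** Every nonzero $E$-coordinate of an element $b\in A\cap\operatorname{span}G$ has absolute value at least $1/N$.
* **(β)** Every $E$-coordinate of an element $a\in G$ has absolute value at most $N$.

For (α), note that $\mathbb Z$-independent subsets of $A$ are $\mathbb R$-independent in $A\otimes\mathbb R$. So $b$ has finite order modulo $\langle E\rangle$, and this order is at most $N$. For (β), suppose that $a$ has coordinate $t\ne0$ at $v\in E$. In the basis $(E\setminus\{v\})\cup\{a\}$, the vector $v$ has coordinate $1/t$ at $a$. Now apply (α) to this basis.

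For nonempty finite $F\subseteq A$, put
$$U_F=\Big\{\sum_{a\in F}t_aa:\ \sum_{a\in F}|t_a|<\frac1{2m\,c(F)^4}\Big\}.$$
This is a neighbourhood of $0$ in $\operatorname{span}F$. Let $U$ be the union of the sets $U_{F_1}+\dots+U_{F_j}$ over all finite chains $F_1\subsetneq\dots\subsetneq F_j$.

Given $x\in U_{F_1}+\dots+U_{F_j}$ and a finite-dimensional subspace $Y\ni x$, choose a finite $F\supsetneq F_j$ whose span contains $Y$. Then $x+U_F\subseteq U$. Thus $U$ is finitely open.

Suppose that $0\ne b\in A\cap U^{[m]}$. Then $b=u_1+\dots+u_s$ with $u_i\in U_{F_i}$, where the list $F_1,\dots,F_s$ is obtained by merging $m$ strict chains. Order the list so that $c_i=c(F_i)$ is nondecreasing. Each integer occurs at most $m$ times among the $c_i$.

The set $G_i=F_1\cup\dots\cup F_i$ is the union of at most $m$ of the sets $F_1,\dots,F_i$, one from each chain. Since $c$ is a monotone $m$-bound, we have $e_A(G')\le c_i$ for every nonempty $G'\subseteq G_i$.

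Choose $\emptyset=E_0\subseteq E_1\subseteq\dots\subseteq E_s$, where $E_i\subseteq G_i$ is a basis of $\operatorname{span}G_i$. Let $j$ be least with $b\in\operatorname{span}E_j$. There is $v\in E_j\setminus E_{j-1}$ whose coordinate functional $v^*$ on $\operatorname{span}E_s$ does not vanish at $b$. We have $v^*(u_i)=0$ for $i<j$. By (α) and (β),
$$\frac1{c_j}\le|v^*(b)|\le\sum_{i\ge j}\frac1{2m\,c_i^3}\le\frac1{2c_j}\sum_{n\ge1}\frac1{n^2}<\frac1{c_j}.$$
This is a contradiction. ∎

## 4. The threshold $2^k$ is optimal

**Proof of Theorem A(3).** Fix $k\ge1$ and put $m=2^k-1$. For $1\le i\le k$, let
$$I_i=\{\delta<\omega_i:\operatorname{cf}\delta=\omega\}.$$
This set is stationary in $\omega_i$. For each $\delta\in I_k$, fix a strictly increasing sequence $(\eta_\delta(n))_{n\in\mathbb N}$ cofinal in $\delta$. For $s\in I:=I_1\times\dots\times I_k$, put
$$\pi_n(s)=(\eta_{s_1}(n),\dots,\eta_{s_k}(n)).$$
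On any finite subset of $I$, the map $\pi_n$ is injective for all sufficiently large $n$.

The *$(n,i)$-line* through $s$ is the equivalence class
$$[s]_{n,i}=\{s'\in I:\ \pi_n(s')=\pi_n(s)\text{ and }s'_j=s_j\text{ for all }j\ne i\}.$$
Take a rational vector space with a basis $\mathcal E$ consisting of distinct symbols $z_s$, for $s\in I$, and $x_{n,i,C}$, for $n\in\mathbb N$, $i\le k$ and $C$ an $(n,i)$-line. Let $p_n$ be the $n$th prime. Let $A$ be the group generated by $\mathcal E$ and the vectors
$$y_{n,s}=\frac1{p_n}\Big(z_s+\sum_{i=1}^kx_{n,i,[s]_{n,i}}\Big)\qquad(n\in\mathbb N,\ s\in I).$$
It is torsion-free of cardinality $\aleph_k$.

**Step 1: $A$ has a strong $m$-bound.** For nonempty finite $F\subseteq A$, let $E(F)\subseteq\mathcal E$ be the union of the supports of its elements. Choose $N(F)\in\mathbb N$ such that:

* $|F|\le N(F)$, and all coordinates of elements of $F$ have absolute value at most $N(F)$;
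* for $n>N(F)$, no symbol $x_{n,i,C}$ lies in $E(F)$, and $\pi_n$ is injective on $\{s:z_s\in E(F)\}$.

Given $F_1,\dots,F_m$, put $N=\max_jN(F_j)$, $P=p_1\cdots p_N$ and $E=\bigcup_jE(F_j)$. We claim that
$$Pb\in\langle\mathcal E\rangle\quad\text{for every }b\in A\text{ supported in }E.\tag{3}$$

Write $b\equiv\sum_{n,s}w_n(s)y_{n,s}$ modulo $\langle\mathcal E\rangle$, where the sum is finite and $0\le w_n(s)<p_n$. Fix $n>N$ and let $W=\{s:w_n(s)\ne0\}$. It suffices to show that $W$ is empty.

If $s\in W$, the $z_s$-coordinate of $b$ has denominator divisible by $p_n$, so $z_s\in E$. For every $(n,i)$-line $C$, the $x_{n,i,C}$-coordinate of $b$ is zero. Hence $p_n$ divides $\sum_{s\in C}w_n(s)$, and so $|C\cap W|\ne1$.

Suppose that $W'$ is a nonempty fibre of $\pi_n|_W$. For every $s\in W'$ and $i\le k$, some point of $W'$ differs from $s$ in exactly the $i$th coordinate. A nonempty set with this property has at least $2^k$ points. This follows by induction on $k$: the last coordinate takes at least two values, and each corresponding slice has the same property in dimension $k-1$.

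On the other hand, each $E(F_j)$ contains $z_s$ for at most one $s\in W'$. So $|W'|\le m<2^k$. This contradiction proves (3).

By (3), every nonzero element of $A$ in the span of $\bigcup_jF_j$ has a coordinate of absolute value at least $1/P$. Put $Q=mN^2P$. A linear combination of the at most $mN$ elements of $\bigcup_jF_j$, with coefficients of absolute value less than $1/Q$, has all coordinates of absolute value less than $1/P$. Lemma 2 therefore gives
$$e_A(F_1\cup\dots\cup F_m)\le(mN^2p_1\cdots p_N)^{mN}.$$
Define $c(F)$ to be the right-hand side evaluated at $N=N(F)$. This is a strong $m$-bound.

**Step 2: $A$ is not free.** An *$n$-cube* in $I_1\times\dots\times I_j$ is a set $\prod_{i\le j}\{\delta_i^0,\delta_i^1\}$ such that $\delta_i^0\ne\delta_i^1$ and $\eta_{\delta_i^0}(n)=\eta_{\delta_i^1}(n)$ for all $i\le j$.

We claim that for every $f:I_1\times\dots\times I_j\to\mathbb N$, there are $n$ and an $n$-cube on which $f$ has constant value $n$. For $j=0$, the product is a single point and the claim is trivial.

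For $j\ge1$, apply the induction hypothesis to $f(\cdot,\delta)$ for each $\delta\in I_j$. This gives a number $n_\delta$ and a cube $K_\delta$. There are at most $\aleph_{j-1}$ possible pairs, so $(n_\delta,K_\delta)$ has a constant value $(n,K)$ on a stationary subset of $\omega_j$. By Fodor's lemma, this subset contains distinct $\delta^0,\delta^1$ with $\eta_{\delta^0}(n)=\eta_{\delta^1}(n)$. The cube $K\times\{\delta^0,\delta^1\}$ proves the claim.

If $A$ were free, it would have a weak $2^k$-bound $c$. Apply the claim to $f(s)=c(z_s)$. Denote the vertices of the resulting $n$-cube by $s(\varepsilon)$, for $\varepsilon\in\{0,1\}^k$. Vertices that differ only in coordinate $i$ lie on the same $(n,i)$-line. So the $x$-terms cancel in the alternating sum:
$$\sum_\varepsilon(-1)^{\varepsilon_1+\dots+\varepsilon_k}y_{n,s(\varepsilon)}=\frac1{p_n}\sum_\varepsilon(-1)^{\varepsilon_1+\dots+\varepsilon_k}z_{s(\varepsilon)}.$$
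This element of $A$ has order $p_n>n$ modulo the group generated by the $2^k$ vectors $z_{s(\varepsilon)}$. All these vectors have $c$-value $n$, a contradiction. ∎

**Proof of Theorem B(2).** Let $2^k\le m<2^{k+1}$. By Lemma 3 and Theorem A(2), every group in the stated class of cardinality at most $\aleph_k$ is free. By Theorem A(3), some non-free torsion-free group of cardinality $\aleph_{k+1}$ has a strong $(2^{k+1}-1)$-bound, and hence a strong $m$-bound. By Proposition 4, it belongs to the class. ∎

## 5. Length functions that force freeness

To prove the "if" parts of Theorem C, it suffices to show that $A$ is torsion-free and that, for all $d,M\in\mathbb N$, there is $C(d,M)\in\mathbb N$ with
$$e_A(\{a_1,\dots,a_d\})\le C(d,M)\quad\text{whenever all }\ell(a_i)\le M.\tag{4}$$
Indeed, $a\mapsto C(d,\lfloor\ell(a)\rfloor+1)$ is then a weak $d$-bound, and Theorem A(1) applies. Fix $a_1,\dots,a_d$ as in (4).

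**Theorem C(1), for unbounded $\psi$.** Put $\delta=\psi(0)>0$. By (1), $a\ne0$ implies $\ell(2a)>0$, and hence $2a\ne0$. By induction,
$$\ell(2^ja)\ge j\delta\qquad(a\ne0,\ j\in\mathbb N).\tag{5}$$
In particular, $A$ is torsion-free.

Choose $R$ with $\psi(R)>dM$. For $q\in\mathbb N$, consider the finite set
$$D_q=\Big\{x\in A:\ qx=\sum_in_ia_i\text{ for some integers }n_i\text{ with }|n_i|\le q\Big\}.$$
Let $x$ maximise $\ell$ on $D_q$, with coefficients $n_i$. Choose $\varepsilon_i\in\{-1,0,1\}$ with $|2n_i-\varepsilon_iq|\le q$. Then $2x-\sum\varepsilon_ia_i\in D_q$, so $\ell(2x)\le\ell(x)+dM$. By (1), either $x=0$ or $\psi(\ell(x))\le dM$. Thus $\ell\le R$ on $D_q$, for every $q$.

Choose $j\in\mathbb N$ with $j\delta>R$. Suppose that some element has finite order $q>2^{jd}$ modulo $\langle a_1,\dots,a_d\rangle$. Lemma 2 with $Q=2^j$ gives $b'\ne0$ with $2^jb'\in D_q$. This contradicts (5). So (4) holds with $C(d,M)=2^{jd}$. ∎

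**Theorem C(2), for $h(n)=n^{o(1)}$.** By (2), $A$ is torsion-free. Suppose that some element has finite order $q\ge2$ modulo $\langle a_1,\dots,a_d\rangle$. Apply Lemma 2 with $Q=\lceil q^{1/d}\rceil-1$. The resulting $b'\ne0$ satisfies
$$q/h(q)\le\ell(qb')\le dMq/Q.$$
Hence $q^{1/d}\le1+dM\,h(q)$. Since $h(q)=q^{o(1)}$, this bounds $q$ in terms of $d$ and $M$, which proves (4). ∎

## 6. The conditions in Theorem C are necessary

In this section, a *lattice* is a discrete subgroup of $\mathbb R^d$ of rank $d$. We write $|\cdot|$ for the Euclidean norm and $\lambda(L)$ for the length of a shortest nonzero vector of $L$. We use two elementary facts.

* The union of a strictly increasing sequence of lattices has rank $d$ and is not finitely generated. So it is not free.
* For a prime $p$, there are $(p^d-1)/(p-1)$ lattices $L'\supseteq L$ with $[L':L]=p$. They lie in $p^{-1}L$, and the sets $L'\setminus L$ are pairwise disjoint.

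### 6.1. Necessity in Theorem C(2)

Suppose that $\log h(n)/\log n\not\to0$. By monotonicity and Bertrand's postulate, there is $\varepsilon\in(0,1)$ such that $h(p)\ge p^\varepsilon$ for infinitely many primes $p$. Fix an integer $d>1/\varepsilon$.

For a fixed lattice $L\subseteq\mathbb R^d$, the number of points of $p^{-1}L$ of norm less than $p^{-\varepsilon}$ is
$$O(p^{d(1-\varepsilon)})=o(p^{d-1}).$$
Also $\lambda(L)\ge p^{-\varepsilon}$ for large $p$. So for every large prime $p$, some $L'\supseteq L$ with $[L':L]=p$ satisfies $\lambda(L')\ge p^{-\varepsilon}$.

We can therefore choose primes $q_1<q_2<\cdots$ and lattices $\mathbb Z^d=L_0\subset L_1\subset\cdots$ such that
$$[L_j:L_{j-1}]=q_j,\qquad\lambda(L_j)\ge1/h(q_j).$$
The group $A=\bigcup_jL_j$ is not free. Put $\rho=0$ on $L_0$ and $\rho=q_j$ on $L_j\setminus L_{j-1}$. Then $\rho(a+b)\le\max(\rho(a),\rho(b))$, so $\ell(a)=|a|+\rho(a)$ is a length function.

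We check (2). If $0\ne a\in L_0$, then $\ell(na)\ge n$. Now let $a\in L_j\setminus L_{j-1}$. For $n<q_j$, we have $na\notin L_{j-1}$, so $\ell(na)\ge q_j>n$. For $n\ge q_j$, we have $\ell(na)\ge n/h(q_j)\ge n/h(n)$. ∎

### 6.2. Necessity in Theorem C(1)

If $\psi$ is bounded, multiply the length function in the following proposition by $\sup\psi$. This gives a non-free group satisfying (1).

**Proposition 5.** *There is a non-free torsion-free group of rank two with a length function such that $\ell(2a)\ge\ell(a)+1$ for all $a\ne0$.*

*Proof.* Let $L\subseteq\mathbb R^2$ be a lattice and $\ell$ a length function on $L$. Call the pair $(L,\ell)$ *good* if:

* **(G1)** the function $w(a)=\ell(a)-|a|$ is nonnegative and bounded;
* **(G2)** $\ell(2a)\ge\ell(a)+1$ for $a\ne0$;
* **(G3)** $\sum_{a\in L}2^{-\ell(a)/10}<3/2$.

For large $R$, the pair $(R\mathbb Z^2,|\cdot|)$ is good. We show that every good pair $(L,\ell)$ extends to a good pair $(L',\ell')$ with $L'\supsetneq L$ and $\ell'|_L=\ell$. Iterating and taking the union then proves the proposition.

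*Choice of $L'$.* A *path* is a finite sequence $x_0,\dots,x_n$ in $\mathbb R^2$ such that $b_j:=x_j-2x_{j-1}\in L$ for $1\le j\le n$. Let $T$ be a large integer. Call a path $x_0,\dots,x_{T+1}$ *cheap* if
$$\sum_{j=1}^{T+1}\big(w(b_j)+|x_{j-1}|\big)\le T+1.$$
A cheap path satisfies $|x_T|\le T+1$ and
$$\sum_{j=1}^T\ell(b_j)\le\sum_{j=1}^T\big(w(b_j)+|x_j|+2|x_{j-1}|\big)\le3(T+1).$$
By (G3), the number of tuples $(b_1,\dots,b_T)\in L^T$ with $\sum_j\ell(b_j)\le3(T+1)$ is at most
$$2^{3(T+1)/10}(3/2)^T<2\gamma^T,\qquad\text{where }\gamma=\tfrac32\cdot2^{3/10}<2.$$
We have $x_T=2^Tx_0+\sum_{j=1}^T2^{T-j}b_j$. So two cheap paths with the same tuple $(b_1,\dots,b_T)$ have starting points at distance at most $2(T+1)2^{-T}$.

By Bertrand's postulate, choose a prime $p$ with $2\gamma^T<p\le4\gamma^T$. This prime is odd. Since $\gamma<2$, we may take $T$ so large that
$$2(T+1)2^{-T}<\lambda(L)/p.$$
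Then each tuple accounts for at most one starting point in $p^{-1}L$. So fewer than $p$ points of $p^{-1}L$ start a cheap path.

Among the $p+1$ lattices containing $L$ with index $p$, we can therefore choose $L'$ such that no point of $L'\setminus L$ starts a cheap path. Since $p$ is odd, a path starting in $L'\setminus L$ stays there. Split such a path into blocks of $T+1$ steps and a remainder of at most $T$ steps. No block is cheap, so
$$\sum_{j=1}^n\big(w(b_j)+|x_{j-1}|-1\big)\ge-T.\tag{6}$$

*Choice of $\ell'$.* For $x\in L'\setminus L$, define the shortest-path potential
$$u(x)=\inf\Big\{\ell(x_0-x)+\sum_{j=1}^n\big(\ell(b_j)-1\big)+|x_n|\Big\}.$$
The infimum is over all $n\ge0$ and all paths $x_0,\dots,x_n$ with $x_0\in x+L$.

The one-point path $x_0=x$ gives $u(x)\le|x|$. For a lower bound, use
$$\ell(x_0-x)\ge|x|-|x_0|,\qquad\ell(b_j)\ge w(b_j)+2|x_{j-1}|-|x_j|.$$
After telescoping, the expression in braces is at least $|x|$ plus the left-hand side of (6). Hence
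$$|x|-T\le u(x)\le|x|.\tag{7}$$
For $x\in L'\setminus L$ and $b\in L$, we also have
$$u(-x)=u(x),\qquad u(x+b)\le u(x)+\ell(b),\qquad u(x)\le u(2x)-1.\tag{8}$$
The first relation follows by negating paths. The second follows by using the same path for $x$ and $x+b$. The third follows by prefixing $x$ to a path that is admissible for $2x$.

Let $W=\sup w$, and take $K\ge2T+W$. Define
$$\ell'=\ell\ \text{ on }L,\qquad\ell'=K+u\ \text{ on }L'\setminus L.$$
By (7) and (8), $\ell'$ is symmetric and satisfies (G1) and (G2).

The triangle inequality holds when both summands lie in $L$, and it follows from (8) when exactly one does. If $x,y\in L'\setminus L$, then (7) gives
$$\ell'(x)+\ell'(y)\ge|x+y|+2K-2T\ge|x+y|+K+W\ge\ell'(x+y).$$

Finally, the new points contribute at most $2^{-(K-T)/10}\sum_{x\in L'}2^{-|x|/10}$ to the sum in (G3). This tends to $0$ as $K\to\infty$, so (G3) holds for large $K$. Thus $(L',\ell')$ is good. ∎

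This completes the proof of Theorem C.
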